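\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Limit configurations of multi-solitons]{Limit configurations of multi-solitons for the damped nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of
\[
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-|u|^{p-1}u=0
\]
on $\R^d$, $2\leq d\leq5$, with $\alpha>0$ and energy-subcritical $p>2$, that split into $K$ signed ground states. For every $K$, we show that if the solitons separate at the standard logarithmic rate, then their centers divided by $\log t$ converge to a sphere packing in force balance. The rate assumption always holds for $K\leq6$. For $K\leq5$ we determine exactly which limits occur. This classifies five-soliton solutions and shows that every rhombus allowed by Ishizuka's classification of $(2,2)$-sign solitons is realized, endpoints included. The rate assumption cannot be removed for all $K$: we construct a $19$-soliton solution whose minimal distance is asymptotic to $\kappa\log t$ with $\kappa<1$.
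\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns real solutions of
\begin{equation}\label{DNKG}\tag{DNKG}
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-f(u)=0,\qquad f(u)=|u|^{p-1}u,\quad x\in\R^d.
\end{equation}
Throughout, $\alpha>0$, $2\leq d\leq5$, $p>2$, and $p<\frac{d+2}{d-2}$ if $d\geq3$. By \cite{BRS}, the equation has a continuous local flow on $\mathcal H=H^1\times L^2$, and a solution $\vec u=(u,\partial_tu)$ can be continued as long as it is bounded in $\mathcal H$. The energy $E(\vec u)=\frac12\|\vec u\|_{\mathcal H}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}$ satisfies
\begin{equation}\label{energy}
\frac{d}{dt}E(\vec u)=-2\alpha\|\partial_tu\|_{L^2}^2.
\end{equation}
Space-time translations, the group $O(d)$ and the map $u\mapsto-u$ preserve the set of solutions.

\subsection{Long-time asymptotics of multi-soliton solutions}
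Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$. It is unique by \cite{K}. Distant copies of $\pm Q$ move, to first approximation, by a gradient flow in which equal signs attract and opposite signs repel. The basic question is which patterns can escape to infinity under this flow.

So far the answer has been found one case at a time. C\^ote, Martel, Yuan and Zhao \cite{CMYZ} treated two solitons, and Ishizuka treated three \cite{I2} and four \cite{I3,I4}. The last of these papers shows that two positive and two negative solitons form a line or a rhombus, and it leaves open whether any rhombus other than the square occurs. In all these results, and in the constructions of C\^ote and Du \cite{CD}, nearest neighbors are at distance $\log t-\frac{d-1}2\log\log t+O(1)$.

It is natural to expect that this law is universal and that every multi-soliton expands along a fixed configuration in force balance. We prove this for up to six solitons. For any number of solitons we show that the first property implies the second, and we show that the first fails for nineteen.

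\subsection{Main results}
Let $K\geq2$ and $\sigma\in\{\pm1\}^K$. For $z\in(\R^d)^K$ and a pair $e=\{i,j\}$ of distinct indices, put
\[
\rho_e(z)=|z_i-z_j|,\qquad s_e=-\sigma_i\sigma_j,\qquad D(z)=\min_e\rho_e(z).
\]
We use the reference length of \cite{I4}, recalled in Subsection \ref{ss:ground}. It satisfies
\begin{equation}\label{Lasym}
L(t)=\log t-\frac{d-1}2\log\log t+c_\star+O\Big(\frac{\log\log t}{\log t}\Big),
\end{equation}
where $c_\star$ depends only on $d,\alpha,p$.

\begin{definition}
A global solution is a \emph{$K$-soliton solution} with signs $\sigma$ if there are centers $z(t)$ such that $D(z(t))\to\infty$ and
\[
\Big\|u(t)-\sum_{k=1}^K\sigma_kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0\qquad(t\to\infty).
\]
It is an \emph{$(m,n)$-sign} solution if $m$ signs are positive and $n$ are negative. It is \emph{regular} if $D(z(t))\geq L(t)-C$ for some $C$ and all large $t$.
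\end{definition}

We always use the $C^1$ centers fixed in Subsection \ref{ss:dyn}.

\begin{definition}
A configuration $Y\in(\R^d)^K$ is a \emph{packing} if $D(Y)\geq1$. Its \emph{contacts} are the pairs $e$ with $\rho_e(Y)=1$. It is \emph{independent} if the vectors $n_e=\nabla\rho_e(Y)$, with $e$ a contact, are linearly independent. It is \emph{balanced} if there are numbers $\omega_e$, vanishing unless $e$ is a contact, such that
\begin{equation}\label{balance}
Y_i=\sum_{j\neq i}\omega_{ij}(Y_i-Y_j)\quad(1\leq i\leq K),\qquad s_e\omega_e\geq0\quad\text{for all }e.
\end{equation}
We call $\omega$ a \emph{stress}. If $\omega_e\neq0$ for every contact, $Y$ is \emph{strictly balanced}.
\end{definition}

The equations in \eqref{balance} say that $Y=\sum\omega_en_e$, so the stress of an independent packing is unique. The earlier classification results may be summarized as follows.

\begin{theorem}[Known results; \cite{CD,CMYZ,I2,I3,I4,I5}]\label{known}
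\leavevmode
\begin{enumerate}
\item If $K\leq4$, every $K$-soliton solution is regular, and $z(t)/\log t$ converges to a line, a star or a rhombus from the list in Theorem \ref{five} below. The centers are known up to $o(1)$.
\item If $d=2$ and $k\geq6$, no $(1,k)$-sign or $(k,1)$-sign solution exists.
\end{enumerate}
\end{theorem}

Our first theorem concerns any number of solitons.

\begin{theorem}\label{main}
Let $K\geq2$ and $\sigma\in\{\pm1\}^K$.
\begin{enumerate}
\item Every regular $K$-soliton solution satisfies $D(z(t))=L(t)+O(1)$ and
\begin{equation}\label{remainder}
\Big\|u(t)-\sum_{k=1}^K\sigma_kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\lesssim t^{-1}.
\end{equation}
The limit $Y=\lim_{t\to\infty}z(t)/\log t$ exists and is a balanced packing.
\item If this limit is independent, with stress $\omega$, then
\[
\lim_{t\to\infty}\big(\rho_e(z(t))-L(t)\big)=-\log|\omega_e|\in(-\infty,+\infty]\qquad\text{for every pair }e.
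\]
\item If $K\leq6$, every $K$-soliton solution is regular and its limit is independent. If $d=2$, every $7$-soliton solution is regular too.
\item Every independent, strictly balanced packing is the limit of a regular $K$-soliton solution.
\end{enumerate}
\end{theorem}

For up to five solitons we obtain an explicit necessary and sufficient condition.

\begin{theorem}\label{five}
Let $2\leq K\leq5$. Up to relabeling, $O(d)$ and a global change of sign, the limits $Y$ of $K$-soliton solutions are exactly the following. Signs are shown in parentheses.
\begin{enumerate}
\item[(a)] The line: $Y_k=(k-\frac{K+1}2)\be_1$ with $\sigma_k=(-1)^k$.
\item[(b)] The stars, $K=4,5$: the origin $(+)$ and $K-1$ unit vectors $(-)$ with sum zero and mutual distances at least $1$.
\item[(c)] The rhombi, $K=4$: $\pm\cos\varphi\,\be_1$ $(+)$ and $\pm\sin\varphi\,\be_2$ $(-)$, with $\frac\pi6\leq\varphi\leq\frac\pi3$.
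\item[(d)] The paddle, $K=5$: with $\tau=\frac{\sqrt3-3}5$,
\[
(\tau-\tfrac{\sqrt3}2)\be_1\pm\tfrac12\be_2\ (-),\quad\tau\be_1\ (+),\quad(\tau+1)\be_1\ (-),\quad(\tau+2)\be_1\ (+).
\]
\item[(e)] The kite, $K=5$: with $\tau=-\frac{2+\sqrt3}{10}$,
\[
(\tau\pm\tfrac{\sqrt3}2)\be_1\ (+),\quad\tau\be_1\pm\tfrac12\be_2\ (-),\quad(\tau+\tfrac{\sqrt3}2+1)\be_1\ (-).
\]
\item[(f)] The bipyramid, $K=5$ and $d\geq3$: $\pm\frac12\be_3$ $(+)$ and the three points $\frac{\sqrt3}2(\cos\frac{2\pi k}3\,\be_1+\sin\frac{2\pi k}3\,\be_2)$ $(-)$.
\end{enumerate}
Unless $Y$ is a star or a rhombus with a like-signed contact, there is $z_\infty\in\R^d$ such that
\begin{equation}\label{expansion}
z_k(t)=z_\infty+L(t)Y_k+\xi_k+O\Big(\frac1{\log t}\Big)\qquad(1\leq k\leq K),
\end{equation}
where $\xi$ depends only on $Y$ and is given by the linear system \eqref{xidef}.
\end{theorem}

The regularity assumption in Theorem \ref{main} (1) cannot be dropped in general.

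\begin{theorem}\label{counter}
There is $\kappa\in(0.93,1)$ such that, for all admissible $d,\alpha,p$, some $(7,12)$-sign solution satisfies $D(z(t))/\log t\to\kappa$.
\end{theorem}

\begin{remark}
By (a) and (c), each of the three alternatives in the main theorem of \cite{I4} occurs, the second one with every angle $\varphi$. This answers the question in \cite[Subsection 1.3]{I4}. The stars include the centered rectangles, which are singled out in \cite{CD} as lying outside the construction given there.
\end{remark}

\begin{remark}
In (d), (e) and (f), two solitons of the same sign stay at distance $L(t)+O(1)$. Thus attraction acts at leading order, which never happens for $K\leq4$.
\end{remark}

\begin{remark}
We do not know whether $z(t)/\log t$ converges for every non-regular solution. The smallest $K$ admitting such a solution lies between $7$ and $19$, and we do not determine it. We also do not list the balanced packings of six points. For stars with a like-signed contact we prove only the asymptotics of Theorem \ref{main}.
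\end{remark}

\subsection{Main difficulties and strategy}
The first difficulty is that attraction and repulsion may cancel. We show that a non-regular solution produces a linear relation among the contacts of a packing, and that six points in any dimension admit no such relation. This step does not need like-signed interactions to be small.

The second is to pass from subsequences to a limit. In \cite[Section 4]{I4}, an almost monotone moment of inertia shows that subsequential limits are balanced, and rotation is then excluded separately for each shape. For general $K$ the shapes are unknown and come in continuous families. We use a variant of that monotonicity formula and regard the interaction strengths as Lagrange multipliers. The \L ojasiewicz inequality \cite{Lo} for the resulting Lagrangian then shows that the curve $z/L$ has finite length. The argument is in the spirit of the proof of Thom's gradient conjecture \cite{KMP}.

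For the constructions, we separate the contact lengths, which evolve on the scale $\log t$, from the remaining coordinates, which evolve on the scale $\log\log t$. All unstable directions are handled by one topological shooting argument, of the type used in \cite{CMM,CMY,CD}.

Theorem \ref{counter} starts from the cancellation of forces in a centered hexagon, observed in \cite[Remark 1.7]{CD}. We attach such a hexagon to an expanding ring, which imposes on it a radius smaller than $\log t$.

\subsection{Previous results}
Feireisl \cite{F} decomposed bounded solutions into stationary states along sequences of times and constructed polygonal multi-solitons. Convergence for all times is known for radial solutions \cite{BRS} and in dimension one \cite{CMY}. The flow near two solitons is described in \cite{IN}. C\^ote and Du \cite{CD} constructed lines and configurations that are determined up to scale by their symmetries, and they excluded solutions with only one sign.

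The closest works to ours are \cite{I4,I5}. In \cite{I5}, Ishizuka analyzes the degeneration of forces for $(1,k)$-sign solutions in the plane and combines it with the subsequential balance equations to prove Theorem \ref{known} (2). We use that theorem only for the case $K=7$ of Theorem \ref{main} (3).

Networks of attracting and repelling ground states were used to build stationary solutions in \cite{MPW,AMPW}, and they suggested the ring in Theorem \ref{counter}. Stress matrices are a standard tool of rigidity theory; see \cite{Co}.

\subsection{Notation}
The standard basis of $\R^d$ is $\be_1,\dots,\be_d$. The $L^2$ product is $\langle\cdot,\cdot\rangle$, and $(\R^d)^K$ has its Euclidean structure. We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ when also $B\lesssim A$. The positive constants $c,C$ may change from line to line. A dot means $d/dt$. On time-dependent quantities, a prime means $d/dL$.

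For numbers $\omega_e$, the matrix $\Omega$ is defined by $(\Omega x)_i=\sum_{j\neq i}\omega_{ij}(x_i-x_j)$. It acts on $\R^K$ and on $(\R^d)^K$. The \emph{graph of $\omega$} has as edges the pairs with $\omega_e\neq0$.

\section{Preliminaries}
The estimates of this section are variants of those in \cite{CMYZ,CD,I2}; for $(1,k)$-sign solutions in the plane, see also \cite[Sections 2 and 3]{I5}. We give proofs because we need the error $e^{-3D/2}$ for all $p>2$ and all sign patterns.

\subsection{Basic properties of the ground state}\label{ss:ground}
We have $|\nabla Q|\lesssim Q\lesssim e^{-|x|}$. Define $\F$ by
\begin{equation}\label{Fdef}
-\int\nabla(Q^p)(x)\,Q(x-y)\,dx=2\alpha\|\partial_1Q\|_{L^2}^2\,\F(|y|)\frac y{|y|}.
\end{equation}
By \cite[Section 2]{I4}, as $r\to\infty$,
\begin{equation}\label{Fasym}
\F(r)=e^{c_\star}r^{-\frac{d-1}2}e^{-r}\big(1+O(r^{-1})\big),\qquad\frac{\F'(r)}{\F(r)}=-1+O(r^{-1}).
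\end{equation}
The function $L$ solves $\dot L=\F(L)$ with a fixed large initial value. It satisfies \eqref{Lasym} and $\F(L)\sim t^{-1}$. We set
\[
G(r)=\int_r^\infty\F=\F(r)\big(1+O(r^{-1})\big),\qquad V(z)=\sum_es_eG(\rho_e(z)).
\]

We recall from \cite[Lemma 2.1]{CD} the spectral properties of $\mathcal L=-\Delta+1-f'(Q)$. Its kernel is spanned by the $\partial_lQ$. It has one negative eigenvalue $-\nu_0^2$, with a normalized radial eigenfunction $\chi$ that is $O(e^{-|x|})$ together with its derivatives. Moreover,
\begin{equation}\label{coer}
\langle\mathcal L\ep,\ep\rangle\geq c\|\ep\|_{H^1}^2-C\big(\langle\ep,\chi\rangle^2+|\langle\ep,\nabla Q\rangle|^2\big).
\end{equation}
Given $z$, put $Q_k=\sigma_kQ(\cdot-z_k)$, $\chi_k=\chi(\cdot-z_k)$, and
\[
Q_\Sigma=\sum_kQ_k,\quad\mathcal G=f(Q_\Sigma)-\sum_kf(Q_k),\quad\mathcal L_\Sigma=-\Delta+1-f'(Q_\Sigma),\quad g=\F(D).
\]
We will use the elementary bound
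\begin{equation}\label{overlap}
\int e^{-\gamma(|x-z_j|+|x-z_k|)}dx\lesssim e^{-\theta D}\qquad(j\neq k,\ 0<\theta<\gamma).
\end{equation}

\begin{lemma}\label{static}
For large $D$, we have $\|\mathcal G\|_{L^2}\lesssim g$ and
\[
\langle\mathcal G,\nabla Q_k\rangle=2\alpha\|\partial_1Q\|_{L^2}^2\nabla_{z_k}V+O(e^{-3D/2}).
\]
\end{lemma}

\begin{proof}
The first bound is in \cite[Subsection 2.2]{CD}. At a given point, let $A\geq B$ be the two largest of the numbers $|Q_j|$. Then
\[
\Big|\mathcal G-f'(Q_k)\sum_{j\neq k}Q_j\Big|\,|Q_k|\lesssim A^{p-1}B^2\lesssim(AB)^{\min(2,\frac{p+1}2)}.
\]
Indeed, if $|Q_k|=A$, this is Taylor's formula. Otherwise $|Q_k|\leq B$, and both terms in the first factor are $O(A^{p-1}B)$. The last exponent exceeds $\frac32$, so \eqref{overlap} and \eqref{Fdef} give the result.
\end{proof}

\subsection{Basic properties of the dynamics of $K$-soliton solutions}\label{ss:dyn}
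Write $(\ep,\eta)=\vec u-(Q_\Sigma,0)$ and $\N=\|(\ep,\eta)\|_{\mathcal H}$. While $\vec u$ is close to a sum of distant solitons, the implicit function theorem gives locally unique centers satisfying
\begin{equation}\label{orth}
\langle\eta+2\alpha\ep,\nabla Q_k\rangle=0\qquad(1\leq k\leq K).
\end{equation}
They are continuous in $\vec u$ and $C^1$ in time. A $K$-soliton solution has such centers for all large $t$, with $\N\to0$ and $D\to\infty$; see \cite[Lemma 3.2]{I2}. Put
\[
\nu^\pm=-\alpha\pm\sqrt{\alpha^2+\nu_0^2},\qquad a_k^\pm=\langle\eta-\nu^\mp\ep,\chi_k\rangle.
\]

\begin{lemma}\label{dyn}
Suppose that \eqref{orth} holds on a time interval on which $\N$ and $D^{-1}$ are small enough. Then
\begin{equation}\label{mod}
|\dot z+\nabla V|\lesssim e^{-3D/2}+\N^2,\qquad|\dot a^+-\nu^+a^+|\lesssim g+\N^2.
\end{equation}
Moreover, there is a $C^1$ function $\mathcal E$ of time such that
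\begin{equation}\label{Eest}
c\N^2-C|a^+|^2\leq\mathcal E\leq C\N^2,\qquad\dot{\mathcal E}\leq-c\N^2+C|a^+|^2+Cg^2.
\end{equation}
The constants depend only on $K,d,\alpha,p$.
\end{lemma}

\begin{proof}
The equation reads
\begin{equation}\label{system}
\partial_t\ep=\eta+\sum_j\dot z_j\cdot\nabla Q_j,\qquad\partial_t\eta=-\mathcal L_\Sigma\ep-2\alpha\eta+\mathcal G+O(\ep^2+|\ep|^p).
\end{equation}
Since $p>2$, we have $|f'(Q_\Sigma)-f'(Q_k)|\lesssim\sum_{j\neq k}|Q_j|$. Differentiating \eqref{orth} and using $\mathcal L\nabla Q=0$ and \eqref{overlap}, we find
\[
\big|2\alpha\|\partial_1Q\|_{L^2}^2\dot z_k+\langle\mathcal G,\nabla Q_k\rangle\big|\lesssim(\N+e^{-3D/4})(|\dot z|+\N).
\]
By Lemma \ref{static}, this gives $|\dot z|\lesssim g+\N^2$, and then the first estimate in \eqref{mod}.

Let $b_k=\langle\eta,\nabla Q_k\rangle$. Testing \eqref{system} against $\chi_k$ and $\nabla Q_k$ gives
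\[
|\dot a^+-\nu^+a^+|+|\dot a^--\nu^-a^-|+|\dot b+2\alpha b|\lesssim g+\N^2.
\]
We have $(\nu^+-\nu^-)\langle\ep,\chi_k\rangle=a_k^+-a_k^-$ and $2\alpha\langle\ep,\nabla Q_k\rangle=-b_k$. Hence \eqref{coer}, localized by a partition of unity at scale $D$, yields
\[
\langle\mathcal L_\Sigma\ep,\ep\rangle\geq c\|\ep\|_{H^1}^2-C(|a^+|^2+|a^-|^2+|b|^2).
\]

Set $\mathcal E_0=E(\vec u)-E(Q_\Sigma,0)+\langle\mathcal G,\ep\rangle$ and $\mathcal E_1=\langle\ep,\eta\rangle+\alpha\|\ep\|_{L^2}^2$. Taylor's formula, \eqref{energy}, \eqref{orth} and \eqref{system} give
\begin{align*}
\mathcal E_0&=\tfrac12\|\eta\|_{L^2}^2+\tfrac12\langle\mathcal L_\Sigma\ep,\ep\rangle+O(\N^3),\\
\dot{\mathcal E}_0&=-2\alpha\|\eta\|_{L^2}^2+\langle\mathcal G,\eta\rangle+\langle\partial_t\mathcal G,\ep\rangle=-2\alpha\|\eta\|_{L^2}^2+O(g\N+\N^3),\\
\dot{\mathcal E}_1&=\|\eta\|_{L^2}^2-\langle\mathcal L_\Sigma\ep,\ep\rangle+O(g\N+\N^3).
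\end{align*}
Thus $\mathcal E=\mathcal E_0+\delta\mathcal E_1+A(|a^-|^2+|b|^2)$ satisfies \eqref{Eest} if $\delta>0$ is small and $A$ is large.
\end{proof}

\begin{lemma}\label{reduction}
Every $K$-soliton solution satisfies, for large $t$,
\begin{equation}\label{ode}
\N\lesssim g,\qquad\dot z=-\nabla V(z)+O(e^{-3D/2}),\qquad|\dot g|\lesssim g^2\ \text{a.e.},\qquad g\gtrsim t^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\dot z\to0$, for every $\delta>0$ we have $g(s)\leq e^{\delta|s-t|}g(t)$ when $s,t$ are large. Let $\mathcal M=\mathcal E-A|a^+|^2$ with $A$ large. By Lemma \ref{dyn}, $|\mathcal M|\lesssim\N^2$ and
\begin{equation}\label{Mdot}
\dot{\mathcal M}\leq-c\N^2+Cg^2.
\end{equation}
In particular, $\dot{\mathcal M}\leq\pm c\mathcal M+Cg^2$ for both signs. Integrating one inequality forward and the other backward from infinity gives $|\mathcal M|\lesssim g^2$. Then \eqref{Mdot} gives $\int_{t-1}^t\N^2\lesssim g(t)^2$.

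The function $\mathcal E+A|a^+|^2$ is comparable to $\N^2$, and its derivative is at most $C(\N^2+g^2)$. Hence $\N\lesssim g$. The remaining claims follow in order from \eqref{mod} and \eqref{Fasym}.
\end{proof}

\section{Soliton interactions and regularity}
A \emph{self-stress} of a packing is a nonzero family $\omega$, supported on the contacts, with $\sum\omega_en_e=0$. Since $n_e\cdot Y=1$ for every contact, a self-stress satisfies
\begin{equation}\label{virial}
\sum_e\omega_e=0.
\end{equation}

\subsection{A characterization of regular solutions}

\begin{proposition}\label{equiv}
For a $K$-soliton solution, the following are equivalent:
\[
\text{\rm(i) it is regular;}\qquad\text{\rm(ii) }\liminf_{t\to\infty}\frac Vg>0;\qquad\text{\rm(iii) }\liminf_{t\to\infty}\frac{|\nabla V|}g>0.
\]
If they fail, some packing indexed by a subset of $\{1,\dots,K\}$ has a self-stress with $s_e\omega_e\geq0$ for all $e$.
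\end{proposition}

Condition (ii) is the repulsive condition of \cite{I2,I4,I5}.

\begin{proof}
By \eqref{Fasym} and \eqref{ode}, regularity is equivalent to $g\sim t^{-1}$, and also to $D=L+O(1)$. We have $|V|\lesssim g\to0$ and
\[
\dot V=-|\dot z|^2+o(g^2)=-|\nabla V|^2+o(g^2).
\]

Assume (i). For a large constant $A$, we have $D(z(At))-D(z(t))\geq1$. The Cauchy--Schwarz inequality gives $\int_t^{At}|\dot z|^2\gtrsim t^{-1}$. Hence $V(t)=\int_t^\infty|\dot z|^2+o(t^{-1})\gtrsim t^{-1}$, which is (ii).

Assume (iii). Then $\dot V\leq-cg^2\leq-cV^2$, so $0<V\lesssim t^{-1}$. By \eqref{ode}, $g(s)^{-1}\leq g(t)^{-1}+C(s-t)$ for $s\geq t$. Therefore $V(t)\gtrsim\int_t^\infty g^2\gtrsim g(t)$, and (i) follows.

Finally, suppose that $|\nabla V|/g\to0$ along a sequence $t_n\to\infty$. Along a subsequence, $s_e\F(\rho_e)/g\to\omega_e$ for each $e$, and $\max|\omega_e|=1$. On the edges of the graph of $\omega$, we have $\rho_e=D+O(1)$. Consider a connected component containing an edge. After translation and further extraction, its points $z_i/D$ converge to a packing. The edges become contacts, and $\omega$ is a self-stress of this packing. Applying \eqref{virial} to each component gives $V/g\to\sum\omega_e=0$, so (ii) fails.
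\end{proof}

\subsection{Self-stresses of small packings}
Two contacts at a point of a packing make an angle of at least $\frac\pi3$. By the triangle inequality, the contact segments of a planar packing do not cross.

\begin{lemma}\label{six}
Every packing of at most six points is independent. If a planar packing of seven points has a self-stress with $s_e\omega_e\geq0$ for all $e$, then one sign is opposite to the other six.
\end{lemma}

\begin{proof}
Take a self-stress and restrict it to a component of its graph that contains an edge. Let this component have $m$ points, with affine span of dimension $n$. The edges at each vertex are linearly dependent.

\emph{Case 1: $n\leq2$ and $m\leq7$.}
At an extreme point of the convex hull, any two edges are independent. So there are at least three edges, $n=2$, and the interior angle is at least $\frac{2\pi}3$. Hence there are at least six extreme points. Not all points are extreme, since an outerplanar graph has a vertex of degree at most two.

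Thus $m=7$, the hull is an equiangular hexagon, and the edges at each corner follow the two sides and the bisector. Every side not containing the seventh point has length $1$. An equiangular hexagon with five unit sides is regular, so the seventh point is its center.

Equilibrium at the corners shows that all spokes carry the same coefficient and all sides carry its negative. Under the sign condition, the spokes cannot be negative, for then all signs would agree and the sides could not be positive. So the center is opposite in sign to all corners.

\emph{Case 2: $n\geq3$ and $m\leq6$.}
The symmetric $m\times m$ matrix $\Omega$ is nonzero and has trace zero by \eqref{virial}. Its kernel contains the constants and the coordinates of $Y$, so it has dimension at least $n+1$. Hence $m=6$, $n=3$ and $\Omega$ has rank two.

We can therefore write $\Omega_{ij}=\mathfrak b(v_i,v_j)$, with $v_i\in\R^2\setminus\{0\}$ and a nondegenerate symmetric form $\mathfrak b$. Two vertices are non-adjacent exactly when their vectors are $\mathfrak b$-orthogonal. Each line in $\R^2$ has exactly one orthogonal line. So each component of the complementary graph is complete or complete bipartite. Call these components \emph{blocks}.

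Points in different blocks are at distance $1$. Three distinct unit spheres in $\R^3$ share at most two points, so no union of blocks has exactly three elements. A single block of size six is impossible because the graph of $\omega$ is connected. Three possibilities remain.

If a block has size five, one of its vertices has at most one neighbor in the block. This vertex has either one edge or two edges at angle $\frac\pi3$, so its edges are independent.

If a block has size four, it lies on a circle whose axis passes through the other two points. The radius is at least $1/\sqrt2$. Some vertex $i$ of the block has at most one neighbor in the block. Such a neighbor is not antipodal to $Y_i$, so it lies outside the plane through $Y_i$ and the axis. Again the edges at $i$ are independent.

If there are three blocks of size two, each lies in the perpendicular bisectors of the other two, and the points form a regular octahedron. The only relation among the four edges at a vertex has alternating coefficients. Any two sides of a face would then have opposite nonzero coefficients, which is impossible.
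\end{proof}

\section{Classification of the asymptotic geometry}

\subsection{Full time convergence of the normalized centers}
Let $\vec u$ be regular. We take $L$ as the time variable and set
\[
y=\frac zL,\qquad w_e=s_e\frac{\F(\rho_e(z))}{\F(L)},\qquad W=\sum_ew_e\nabla\rho_e(y)=-\frac{\nabla V(z)}{\F(L)}.
\]
Since $D=L+O(1)$, \eqref{Fasym} and \eqref{ode} give
\begin{equation}\label{slow}
|w_e|\lesssim e^{-|\rho_e(z)-L|},\qquad z'=W+O(e^{-L/3}),\qquad Ly'=W-y+O(e^{-L/3}).
\end{equation}
In particular, $W$ and $y$ are bounded.

\begin{proposition}\label{conv}
The curve $y$ converges to a balanced packing.
\end{proposition}

\begin{proof}
\emph{Step 1: monotonicity.}
Let $U=V(z)/\F(L)$. By \eqref{slow}, both $U$ and $W\cdot y=\sum w_e\rho_e(z)/L$ equal $\sum w_e+O(L^{-1})$. Hence
\[
U'=-|W|^2+U+O(L^{-1})=-W\cdot(W-y)+O(L^{-1}).
\]
The bounded function $\Phi=\frac12|y|^2+U/L$ therefore satisfies
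\[
L\Phi'=-|W-y|^2+O(L^{-1}).
\]
For large $C_0$, the function $\Phi+C_0/L$ decreases to a limit $\Phi_\infty$, and $\Psi=\Phi+C_0/L-\Phi_\infty>0$ satisfies
\begin{equation}\label{Psi}
-L\Psi'\geq J^2,\qquad J:=\big(|W-y|^2+L^{-1}\big)^{1/2}.
\end{equation}

\emph{Step 2: finite length.}
Introduce one real variable $\mu_e$ for each pair, and define
\begin{equation}\label{Lambda}
\Lambda(y,\mu)=\frac12|y|^2-\sum_es_e\mu_e^2\big(\rho_e(y)-1\big).
\end{equation}
This function is real analytic on $\{D(y)>0\}$. We evaluate it at $\mu_e=|w_e|^{1/2}$. The curve $(y,\mu)$ stays in a compact subset of the domain, and \eqref{slow} gives
\[
\Lambda=\Phi+O(L^{-1}),\qquad\nabla_y\Lambda=y-W,\qquad\nabla_\mu\Lambda=O(L^{-1}).
\]

The \L ojasiewicz inequality \cite{Lo} states that near any point $x_0$, an analytic function satisfies $|\Lambda-\Lambda(x_0)|^\beta\lesssim|\nabla\Lambda|$ for some $\beta\in[\frac12,1)$. The limit set of our curve is compact, and $\Lambda=\Phi_\infty$ on it. A finite covering gives one exponent $\beta$ such that, for large $L$,
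\begin{equation}\label{loj}
\Psi^\beta\lesssim|\Lambda-\Phi_\infty|^\beta+L^{-\beta}\lesssim|\nabla\Lambda|+L^{-1/2}\lesssim J.
\end{equation}
Together with \eqref{slow} and \eqref{Psi}, this yields $-(\Psi^{1-\beta})'\gtrsim J/L\gtrsim|y'|$. Thus $y$ has a limit $Y$, and
\begin{equation}\label{rate}
|y-Y|\lesssim\Psi^{1-\beta}.
\end{equation}

\emph{Step 3: the limit.}
Clearly $D(Y)=1$. By \eqref{Psi}, $\int^\infty J^2\,dL/L<\infty$, so $W-y\to0$ along a sequence. Along a subsequence $w\to\omega$, and $\omega$ is supported on the contacts by \eqref{slow}. This gives \eqref{balance}.
\end{proof}

\begin{lemma}\label{forces}
If $Y$ is independent, with stress $\omega$, then $w\to\omega$.
\end{lemma}

\begin{proof}
For a pair that is not a contact, $w_e\to0$. Below, $e$ and $e'$ range over contacts. Since $Y=\sum\omega_en_e$ and $n_e\cdot Y=1$,
\[
(\log|w_e|)'=1-n_e\cdot z'+o(1)=-n_e\cdot\sum_{e'}(w_{e'}-\omega_{e'})n_{e'}+o(1).
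\]
This is a perturbed Lotka--Volterra system, and we use its classical Lyapunov function
\[
\Xi=\sum_e(w_e-\omega_e)-\sum_{\omega_e\neq0}\omega_e\log\frac{w_e}{\omega_e}.
\]
By independence,
\begin{equation}\label{Xi}
\Xi'=-\Big|\sum_e(w_e-\omega_e)n_e\Big|^2+o(1)\leq-c|w-\omega|^2+o(1).
\end{equation}
Here $\Xi$ has no sign, but $\Xi=o(L)$ because $\rho_e(z)-L=o(L)$.

Fix $\delta>0$. Since $\Xi$ is continuous and vanishes at $w=\omega$, there is $c_\delta>0$ such that $\Xi'\leq-c_\delta$ whenever $L$ is large and $|\Xi|\geq\delta$. If $\Xi\leq-\delta$ at a large time, then $\Xi$ decreases linearly from then on, contrary to $\Xi=o(L)$. Also, $\Xi$ must fall below $\delta$ and cannot cross that level again. Hence $\Xi\to0$.

Now \eqref{Xi} gives $\int_L^{L+1}|w-\omega|^2\to0$. Since $w'$ is bounded, $w\to\omega$.
\end{proof}

\subsection{Balanced packings of at most five points}

\begin{proposition}\label{list}
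For $2\leq K\leq5$, the balanced packings are exactly those listed in Theorem \ref{five}. All are strictly balanced, except the stars and rhombi with a like-signed contact.
\end{proposition}

\begin{proof}
Let $Y$ be balanced. Then $\sum Y_k=0$, $\Omega Y=Y$ and $|Y|^2=\sum\omega_e$. Let $n$ be the dimension of the span of the $Y_k$, and set
\[
M=\Omega-I+K^{-1}\mathbf 1\mathbf 1^{\mathsf T},\qquad\text{so that}\quad M_{ij}=K^{-1}-\omega_{ij}\quad(i\neq j).
\]
This matrix annihilates the constants and the coordinates of $Y$, so its rank is at most $K-1-n$. For a like-signed pair, $M_{ij}\geq1/K$, with equality unless the pair is a contact. If $K\geq3$, such a pair exists, and so $n\leq K-2$. This leaves three cases. In each we record the stress of the configurations found. Substitution in \eqref{balance} then proves the converse and the claim about strictness.

\medskip
\emph{Case 1: $n=1$.}
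Order the points along the line. Only consecutive points can be in contact, and summing \eqref{balance} gives $\omega_{k,k+1}=-\sum_{i\leq k}Y_i>0$. We obtain (a), with $\omega_{k,k+1}=k(K-k)/2$.

\medskip
\emph{Case 2: $n=K-2\geq2$.}
Here $M$ has rank one and trace $2|Y|^2-(K-1)=\frac2K\sum_e(\rho_e^2-1)\geq0$. Hence $M=aa^{\mathsf T}$, with $\sum a_i=0$ and $\sum a_iY_i=0$. Since $a_ia_j>0$ for like-signed pairs, both signs occur, and we may assume $b_i:=\sigma_ia_i>0$ for all $i$. Every unlike-signed pair has $M_{ij}<0$ and is thus a contact.

It follows that the affine hulls of the two sign classes are orthogonal. The two classes have the same barycenter $O$ for the weights $b_i$. So $|Y_i-O|^2+|Y_j-O|^2=1$ for unlike-signed pairs, and each class lies on a sphere about $O$. A class of two points has midpoint $O$ and equal weights. Two such classes give (c), with stress $\frac12$ on the sides.

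Otherwise one class has $m\geq3$ points. Label them so that $b_1\geq\dots\geq b_m$, put $v_i=Y_i-O$, and let $r=|v_i|$. If the other class is one point, then $r=1$. If it has two points of weight $b$, then $K=5$ and
\[
4b^2=(b_1+b_2+b_3)^2\geq3(b_1b_2+b_1b_3+b_2b_3)\geq\tfrac95.
\]
So $b^2>\frac15$, those two points are in contact, and $r^2=\frac34$. In both situations a contact within the large class has $v_i\cdot v_j=r^2-\frac12>0$.

Since $\sum_{i\leq m}b_iv_i=0$, the point $1$ is not in contact with some $j\in\{2,\dots,m\}$. Thus
\[
K^{-1}=b_1b_j\geq b_1b_m\geq b_{m-1}b_m\geq K^{-1},
\]
and $b_1=\dots=b_{m-1}$. If $b_m<b_1$, then $b_1^2>1/K$, so the first $m-1$ points are in mutual contact. This gives $b_mr=b_1|v_1+\dots+v_{m-1}|>b_1r$, a contradiction. Hence all these weights are equal and $\sum v_i=0$. We obtain a star, with stress $1$ on the spokes, or (f), with stress $\frac12$ on the unlike-signed pairs and $-\frac14$ on the axis.

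\medskip
\emph{Case 3: $K=5$ and $n=2$.}
Each component of the graph of $\omega$ is a point at the origin or a balanced packing. By Cases 1 and 2, a component with at most four points contains a point of norm less than $1$. This excludes isolated vertices. Components of sizes two and three would contain points of norms $\frac12$ and $0$. So the graph is connected. We use three facts.
\begin{enumerate}
\item[(R1)] Each cycle has an even number of positive edges, because these are the edges joining opposite signs.
\item[(R2)] Each bridge $\{i,j\}$ lies on a line through the origin. Indeed, take the wedge product of the $k$-th equation in \eqref{balance} with $Y_k$ and sum over one side of the bridge. This gives $Y_i\wedge Y_j=0$.
\item[(R3)] If $i$ has exactly two neighbors $j,k$, then $(1-\omega_{ij}-\omega_{ik})Y_i+\omega_{ij}Y_j+\omega_{ik}Y_k=0$.
\end{enumerate}
We argue according to the longest cycle.

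\emph{A cycle $12345$.}
Each of the sides $23,34,45$ subtends an angle at most $\frac\pi3$ at $Y_1$, so $Y_1$ lies on a supporting line of the configuration. The same holds at each vertex. The pentagon is therefore convex, and the origin is interior to it. By (R3), both edges at a vertex of degree two are positive. If there is at most one chord, all five sides are positive, contrary to (R1).

If there are two chords, say $13$ and $14$, then $Y_2,Y_1,Y_5$ lie on a line at height $-\frac25h$ and $Y_3,Y_4$ lie at height $\frac35h$, where $h=\frac{\sqrt3}2$. Adding the vertical components of the equations at $2$ and $3$ gives $\omega_{13}=\frac15$. The triangle $123$ then violates (R1).

\emph{A longest cycle $1234$.}
This is a rhombus. Two unit circles share at most two points, so the vertex $5$ is a leaf, say at $1$. By (R2) and $2Y_1+2Y_3+Y_5=0$, the points $Y_1,Y_3,Y_5$ lie on a line through the origin. Using the packing condition, we may write
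\[
Y_{1},Y_3=(\tau\pm a,0),\qquad Y_2,Y_4=(\tau,\pm b),\qquad Y_5=(\tau+a+1,0),
\]
where $a^2+b^2=1$, $a,b\geq\frac12$ and $\tau=-\frac{a+1}5$. Put $\lambda=-\tau/a>0$. The equations at $2$ and $3$ give
\[
\omega_{23}=\tfrac{1+\lambda}2-\omega_{13},\qquad\omega_{12}=\omega_{23}+\lambda,\qquad\omega_{13}-\omega_{24}=\lambda.
\]
So exactly one diagonal is a contact. If $a=\frac12$, then $(\omega_{12},\omega_{23},\omega_{13})=(\frac45,\frac15,\frac35)$, contrary to (R1). If $b=\frac12$, we obtain (e). Its stress is mirror symmetric, with $\omega_{13}=0$, $\omega_{24}=-\lambda$ and $\omega_{15}=\tau+a+1$.

\emph{A longest cycle $123$, with $2$ and $3$ of degree two.}
By (R3), the barycentric coordinates of the origin at $Y_2$ and $Y_3$ both equal $\omega_{23}\neq0$. So $Y_1\neq0$, and the origin lies on the axis of the triangle through $Y_1$. A second triangle at $1$ would have the same axis, which would force $Y_1=0$. A bridge at $1$ lies on the axis and points away from the triangle, so there is only one. The rest of the graph is thus a path $1,4,5$, and $Y_5$ is on the axis because $\sum Y_k=0$. We obtain (d), with
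\[
\omega_{12}=\omega_{13}=1-\tfrac{2\tau}{\sqrt3},\qquad\omega_{23}=\tfrac\tau{\sqrt3},\qquad\omega_{14}=2\tau+3,\qquad\omega_{45}=\tau+2.
\]

\emph{A longest cycle $123$, with leaves $4$ at $1$ and $5$ at $2$.}
By (R3) at $3$, we have $Y_1,Y_2\neq0$. By (R2), $Y_i+Y_{i+3}=m_iY_i$ for $i=1,2$, where $m_i=2\pm|Y_i|^{-1}$. Put $m_3=1$ and $m=m_1+m_2+m_3$. Then $\sum_{i\leq3}m_iY_i=0$, so $m\neq0$ by affine independence. The equations $m_iY_i=\sum_{j\leq3}\omega_{ij}(Y_i-Y_j)$, $i\leq3$, have the unique solution $\omega_{ij}=m_im_j/m$. By (R1), the product of these three stresses is negative, so $m<0$.

Now $m_i<0$ requires $|Y_i|<\frac12$, which holds for at most one $i$. We may thus assume $m_2\geq0$ and $m_1<-1$, so that $|Y_1|<\frac13$. The midpoint of $Y_2Y_3$ has norm greater than $\frac{\sqrt3}2-\frac13>\frac12$, and hence $Y_2\cdot Y_3>0$. We reach the contradiction
\[
1-|Y_1|\leq|Y_3|\leq|Y_3+m_2Y_2|=|m_1Y_1|=1-2|Y_1|.
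\]

\emph{No cycle.}
By (R2) and $n=2$, some vertex is at the origin and its branches are straight rays. The points on a branch with $k$ vertices have a sum of norm $k(k+1)/2$. These sums add up to zero and are not all parallel. This forces four branches with one vertex each, which is a star.
\end{proof}

\section{Long-time behavior near a balanced configuration}

\subsection{Effective equations}\label{ss:eff}
The following setting serves both for \eqref{expansion} and for the constructions. Let $X$ be a linear subspace of $(\R^d)^K$; gradients and Hessians are now taken in $X$. Let $Y\in X$ have distinct points. Let $\mathcal C$ be a set of pairs with $\rho_e(Y)=1$, whose gradients $n_e=\nabla\rho_e(Y)$ are linearly independent. Suppose that numbers $c_e,\omega_e$ satisfy
\begin{equation}\label{setting}
Y=\sum_{e\in\mathcal C}\omega_en_e,\qquad c_e\omega_e>0\quad(e\in\mathcal C).
\end{equation}
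Let $P$ be the orthogonal projection of $X$ onto $N=\{n_e:e\in\mathcal C\}^\perp$, and put
\[
S=\sum_{e\in\mathcal C}\omega_e\nabla^2\rho_e(Y),\qquad H=PS|_N,\qquad B=\big((n_e\cdot n_{e'})\,\omega_{e'}\big)_{e,e'\in\mathcal C}.
\]
The operator $H$ is symmetric. The matrix $B$ is the product of a positive definite matrix and an invertible diagonal matrix. It is therefore diagonalizable, with real nonzero eigenvalues.

Define $\xi^\perp\in X\cap N^\perp$ by $n_e\cdot\xi^\perp=-\log(\omega_e/c_e)$, and set
\[
\zeta_e=\rho_e(z)-L+\log(\omega_e/c_e),\qquad\phi=Pz,\qquad m=1+|\phi|.
\]
By homogeneity and the inverse function theorem, $(\zeta,\phi)$ are coordinates on $\{z\in X:|z-LY|<\delta L\}$ for a small fixed $\delta$. For large $L$, their range contains a ball of radius $cL$ about zero.

\begin{lemma}\label{effective}
Let $z(L)\in X$ satisfy
\[
z'=\sum_{e\in\mathcal C}c_e\frac{\F(\rho_e(z))}{\F(L)}\nabla\rho_e(z)+h.
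\]
Whenever $L$ is large, $|z-LY|<\delta L$ and $|\zeta|\leq1$, we have
\begin{align}
z&=LY+\xi^\perp+\phi+O(|\zeta|+m^2/L),\label{eff0}\\
\zeta'&=-B\zeta+O(|\zeta|^2+m/L+|h|),\label{eff1}\\
L\phi'&=H\phi+PS\xi^\perp+LPh+O(m|\zeta|+m^2/L).\label{eff2}
\end{align}
\end{lemma}

\begin{proof}
Let $x=z-LY$. Then $Px=\phi$ and $\rho_e(z)=L+n_e\cdot x+O(|x|^2/L)$. For small $\delta$, this gives $|x|\lesssim m$ and \eqref{eff0}. Next,
\begin{align*}
c_e\F(\rho_e(z))/\F(L)&=\omega_ee^{-\zeta_e}+O(L^{-1}),\\
\nabla\rho_e(z)&=n_e+L^{-1}\nabla^2\rho_e(Y)x+O(m^2/L^2).
\end{align*}
Insert these expansions into $\zeta_e'=\nabla\rho_e(z)\cdot z'-1$ and $\phi'=Pz'$. Since $n_e\cdot Y=1$ and $Pn_e=0$, we obtain \eqref{eff1} and \eqref{eff2}.
\end{proof}

\subsection{Precise asymptotics of the centers}
Let $Y$ be independent and strictly balanced, and let $\mathcal C$ be its set of contacts. Put $X_0=\{x:\sum x_k=0\}$ and
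\begin{align*}
\mathcal B&=\{x:\Omega x=x,\ \rho_e(x)=1\text{ for }e\in\mathcal C\},\\
\mathcal T&=\{x:\Omega x=x,\ n_e\cdot x=0\text{ for }e\in\mathcal C\}.
\end{align*}
We call $Y$ \emph{nondegenerate} if $\Omega\geq I$ on $X_0$ and $\mathcal B$ contains a smooth manifold through $Y$ with tangent space $\mathcal T$.

\begin{proposition}\label{precise}
For any $K$, a regular solution with nondegenerate limit satisfies \eqref{expansion}, where $\xi$ is the unique solution of
\begin{equation}\label{xidef}
\xi\in X_0,\qquad n_e\cdot\xi=-\log|\omega_e|\quad(e\in\mathcal C),\qquad\Omega\xi\in\operatorname{span}\{n_e:e\in\mathcal C\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{slow}, the mean of the centers equals $z_\infty+O(e^{-L/3})$ for some $z_\infty$. After subtracting this mean from each center, Lemma \ref{effective} applies with $X=X_0$, $c_e=s_e$ and $h=O(e^{-cL})$. We have $Sx=\Omega x-\sum\omega_e(n_e\cdot x)n_e$. Hence $PS=P\Omega$ and $H\geq I$. In particular, the unique solution of \eqref{xidef} is $\xi=\xi^\perp+\phi^*$, where $\phi^*=-H^{-1}PS\xi^\perp$.

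\emph{Step 1: a first rate.}
By Lemma \ref{forces}, $\zeta\to0$ and $(y,\mu)\to(Y,\mu^*)$, where $\mu_e^*=|\omega_e|^{1/2}$. A vector $(x,\lambda)$ in the kernel of the Hessian of \eqref{Lambda} at this point satisfies
\[
x-Sx=2\sum_{e\in\mathcal C}s_e\mu_e^*\lambda_en_e,\qquad\lambda_e(\rho_e(Y)-1)+\mu_e^*\,\nabla\rho_e(Y)\cdot x=0\quad\text{for all }e.
\]
So $\lambda_e=0$ outside $\mathcal C$, $x\in N$, and $x\cdot(\Omega-I)x=0$. As $\Omega\geq I$ on $X_0$, we get $x\in\mathcal T$, and then $\lambda=0$.

All points of $\mathcal B\times\{\mu^*\}$ near $(Y,\mu^*)$ are critical for $\Lambda$. The kernel is therefore the tangent space of a manifold of critical points. Taylor expansion normal to this manifold shows that \eqref{loj} holds with $\beta=\frac12$. Then \eqref{Psi} gives $L\Psi'\leq-c\Psi$, and \eqref{rate} yields
\begin{equation}\label{boot}
m\lesssim L^{1-\theta}\qquad\text{for some }\theta\in(0,1].
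\end{equation}

\emph{Step 2: improvement.}
By \eqref{eff1} and \eqref{boot}, $\zeta'=-B\zeta+O(|\zeta|^2+L^{-\theta})$. Since $\zeta\to0$ and $B$ is hyperbolic, we have $|\zeta|\lesssim L^{-\theta}$, by integrating the stable components forward and the unstable ones backward from infinity.

Put $v=|\phi-\phi^*|/L$, which tends to zero. From \eqref{eff2} and $H\geq I$,
\[
v'\geq-CL^{-1-\theta}v-CL^{-2-\theta}\qquad\text{a.e.}
\]
Gronwall's inequality from infinity gives $|\phi-\phi^*|\lesssim L^{-\theta}$. In particular, \eqref{boot} holds with $\theta=1$. Repeating this step gives $|\zeta|+|\phi-\phi^*|\lesssim L^{-1}$, and \eqref{eff0} proves \eqref{expansion}.
\end{proof}

\begin{lemma}\label{nondeg}
Every strictly balanced packing with $K\leq5$ is nondegenerate.
\end{lemma}

\begin{proof}
Such a packing is independent by Lemma \ref{six}. We go through Proposition \ref{list}.

For a star, $\Omega$ has the eigenvalues $0,1,\dots,1,K$ on $\R^K$. The set $\mathcal B$ consists of a center at the origin and $K-1$ unit vectors with sum zero. These equations are transverse at $Y$, because the vectors are not collinear.

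For a rhombus, the eigenvalues are $0,1,1,2$, and $\mathcal B=\{(x_1,x_2,-x_1,-x_2):|x_1\pm x_2|=1\}$. Again the equations are transverse.

In the other cases, we claim that $\Omega\geq I$ on $X_0$ and that the coordinates of $Y$ span the eigenspace of $1$ in $\R^K$. For the bipyramid this follows from $M=aa^{\mathsf T}$. For the line, paddle and kite, consider the vectors of $\R^K$ that are equal on the two off-axis points, if there are any. On them $\Omega$ acts as a tridiagonal matrix with negative off-diagonal entries. By Sturm's oscillation theorem, its eigenvalues are simple and its $k$-th eigenvector changes sign $k-1$ times. The first coordinate of $Y$ changes sign once, so the two lowest eigenvalues are $0$ and $1$. For the paddle and kite, the remaining antisymmetric vector is the second coordinate of $Y$. This proves the claim.

Thus each $x\in\mathcal T$ has the form $x_k=AY_k$, where the quadratic form $v\cdot Av$ on the span of the $Y_k$ vanishes in all contact directions. This form is zero. The line is immediate, the paddle and kite have three contact directions in their plane, and the bipyramid has three in each of three planes. Hence $x$ is tangent to the $O(d)$-orbit of $Y$, which lies in $\mathcal B$.
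\end{proof}

\section{Construction of multi-soliton solutions}

\subsection{A shooting argument}
Let $\Gamma\subset O(d)$ be a finite group, possibly trivial, acting on the labels and preserving the signs. In this section,
\[
X=\{z:z_{\gamma k}=\gamma z_k\text{ for all }\gamma\in\Gamma\text{ and all }k\}.
\]
Let $q=(q_1,\dots,q_n)$, $n=\dim X$, be coordinates on an open subset of $X$ depending on $L$. We assume that they are jointly $C^1$ in $(L,z)$ and that their range contains $[-1,1]^n$. We call $\{q\in[-1,1]^n\}$ an \emph{isolating box} if the following hold for large $L$.
\begin{enumerate}
\item In the box, $D(z)\geq\frac45\log t$.
\item Each index $i$ is either \emph{incoming} or \emph{outgoing}, in this sense. Suppose that a curve in $X$ is at a point of the box with $|q_i|=1$, and that $|z'+\nabla V(z)/\F(L)|\leq e^{-L/6}$ at that time. Then $q_iq_i'<0$ if $i$ is incoming, and $q_iq_i'>0$ if $i$ is outgoing.
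\end{enumerate}

\begin{lemma}\label{shoot}
Given an isolating box, there is a $K$-soliton solution whose centers lie in it for all large $t$, up to a translation in time.
\end{lemma}

\begin{proof}
Fix a large time $T$. For $z(T)$ in the box and a $\Gamma$-invariant vector $\lambda\in\R^K$, take the data
\[
\ep(T)=\sum_k\lambda_k\chi_k,\qquad\eta(T)=-2\alpha\ep(T).
\]
They satisfy \eqref{orth}, and $a_k^+(T)=\nu^+\sum_j\langle\chi_j,\chi_k\rangle\lambda_j$. This Gram matrix is close to the identity, so any invariant value of $a^+(T)$ can be prescribed. By uniqueness of the solution and of the centers, $z(t)\in X$ and $a^+(t)$ remains invariant.

Add to the outgoing coordinates the numbers $t^{3/4}a_k^+$, one for each orbit of labels. At time $T$, set the incoming coordinates equal to zero, and let the outgoing ones range over their cube $\mathcal Q$. Let $T^*$ be the supremum of the times up to which the decomposition exists, $\N\leq t^{-1/2}$, and all coordinates lie in $[-1,1]$.

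On $[T,T^*)$ we have $g\lesssim t^{-4/5}$ and $|a^+|\lesssim t^{-3/4}$. By \eqref{Eest}, $\dot{\mathcal E}\leq-c\mathcal E+Ct^{-3/2}$. Since $\mathcal E(T)\lesssim T^{-3/2}$, we obtain $\N\lesssim t^{-3/4}$, uniformly in $T$ and in the data. So if $T^*<\infty$, the solution, its decomposition and the bound on $\N$ extend past $T^*$. By \eqref{mod},
\[
\Big|z'+\frac{\nabla V}{\F(L)}\Big|\lesssim t^{-1/5}=o(e^{-L/6}),\qquad\frac d{dt}(t^{3/4}a_k^+)=\nu^+t^{3/4}a_k^++O(t^{-1/20}).
\]
Hence the incoming coordinates never reach $\pm1$, and each outgoing coordinate crosses $\pm1$ transversally as soon as it reaches it.

Suppose that $T^*<\infty$ for every point of $\mathcal Q$. By transversality and continuity of the flow, $T^*$ is continuous on $\mathcal Q$, and it equals $T$ on $\partial\mathcal Q$. The outgoing coordinates at time $T^*$ then define a retraction of $\mathcal Q$ onto $\partial\mathcal Q$, contrary to Brouwer's theorem. Thus $T^*=\infty$ for some data.
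\end{proof}

\begin{proposition}\label{exist}
In the setting of Subsection \ref{ss:eff}, with $X$ as above, suppose that $D(Y)>\frac45$ and that, on $X$ near the ray through $Y$,
\[
V=\sum_{e\in\mathcal C}c_eG(\rho_e)+c_0G(\rho_0)+\widetilde V.
\]
Here $\widetilde V$ is a linear combination of terms $G(\rho_e)$ with $\rho_e(Y)>1$. Assume one of the following:
\begin{enumerate}
\item[(i)] $c_0=0$;
\item[(ii)] $c_0<0$, $H=I$, and $\rho_0$ is a pair distance with $\rho_0(Y)=1$ and $v:=P\nabla\rho_0(Y)\neq0$.
\end{enumerate}
Then some $K$-soliton solution satisfies $z=LY+O(L^{1/3})$ and $\rho_e(z)=L+O(1)$ for $e\in\mathcal C$.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,\frac13)$ that is not an eigenvalue of $H$. Let $\tilde\zeta_i$ be the components of $\zeta$ in an eigenbasis of $B$, with eigenvalues $\beta_i$. Let $\phi_j$ be the components of $\phi$ in an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_j$.

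In case (i), take the coordinates $L^{1/2}\tilde\zeta_i$ and $L^{-\theta}\phi_j$. In the box, $z=LY+O(L^\theta)$, so $D\geq\frac45\log t$. The curves to be considered satisfy Lemma \ref{effective} with $h=O(e^{-cL})$. Thus
\begin{equation}\label{box}
\zeta'=-B\zeta+O(L^{-2/3}),\qquad L\phi_j'=\lambda_j\phi_j+O(1).
\end{equation}
It follows that
\[
(L^{1/2}\tilde\zeta_i)'=-\beta_iL^{1/2}\tilde\zeta_i+o(1),\qquad L(L^{-\theta}\phi_j)'=(\lambda_j-\theta)L^{-\theta}\phi_j+o(1).
\]
Since $\beta_i\neq0$ and $\lambda_j\neq\theta$, the box is isolating.

In case (ii), choose the first basis vector of $N$ parallel to $v$, and put $\psi=v\cdot\phi$. Replace $L^{-\theta}\phi_1$ by the coordinate $\frac{3\psi}{2\log L}-2$. In the new box,
\[
\tfrac23\log L\leq\psi\leq2\log L,\qquad\rho_0(z)=L+\psi+O(1),\qquad z=LY+O(L^\theta).
\]
Now $h=c_0\F(\rho_0)\F(L)^{-1}\nabla\rho_0+O(e^{-cL})$. Hence $|h|\lesssim L^{-2/3}$ and $LPh=-Av+o(1)$, where $A\sim Le^{-\psi}$ is positive. So \eqref{box} still holds for $\zeta$ and for $j\geq2$, while
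\[
L\log L\,\Big(\frac\psi{\log L}\Big)'=\psi-A|v|^2+O(1).
\]
The right side is positive at $\psi=2\log L$. It is negative at $\psi=\frac23\log L$, where $A\sim L^{1/3}$. The new coordinate is therefore outgoing, and the box is isolating.

In both cases we conclude by Lemma \ref{shoot}, since a translation in time changes $L$ by $O(t^{-1})$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{five}}

\begin{proof}[Proof of Theorem \ref{main}]
A regular solution has $g\sim t^{-1}$, so Lemma \ref{reduction} gives $D=L+O(1)$ and \eqref{remainder}. Proposition \ref{conv} completes (1), and Lemma \ref{forces} gives (2).

For $K\leq6$, part (3) follows from Proposition \ref{equiv} and Lemma \ref{six}. For $d=2$ and $K=7$, the same results show that a non-regular solution would be of $(1,6)$-sign or $(6,1)$-sign. Theorem \ref{known} (2) excludes this.

For (4), apply Proposition \ref{exist} (i) with $\Gamma$ trivial, $\mathcal C$ the set of contacts and $c_e=s_e$.
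\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
By Theorem \ref{main} and Proposition \ref{list}, every limit is on the list. The strictly balanced ones are realized, by Lemma \ref{six} and Theorem \ref{main} (4). For them, \eqref{expansion} follows from Proposition \ref{precise} and Lemma \ref{nondeg}. It remains to realize the rhombi and stars with a like-signed contact.

For the rhombus, we may take $\varphi=\frac\pi3$. Let $\Gamma$ be the group of all coordinate sign changes. Then $X$ consists of the configurations $(\pm a\be_1,\pm b\be_2)$. The like-signed contact has length $\rho_0=2a$, and $c_0=-1$.

For the star, $K=5$. If four unit vectors $Y_1,\dots,Y_4$ have sum zero, then $Y_1+Y_2$, $Y_1+Y_3$ and $Y_1+Y_4$ are pairwise orthogonal. In suitable coordinates the four vectors are therefore
\[
(a,b,c),\quad(a,-b,-c),\quad(-a,b,-c),\quad(-a,-b,c).
\]
We may assume $a^2=\frac34$, $b^2+c^2=\frac14$ and $b\neq0$. If $c\neq0$, let $\Gamma$ consist of the coordinate sign changes that flip an even number of the first three coordinates. Then $X$ is parametrized by $(a,b,c)$. If $c=0$, omit the third coordinate and use all sign changes, so that $X$ is parametrized by $(a,b)$. In both cases $\rho_0=2\sqrt{b^2+c^2}$ and $c_0=-2$.

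In each of these spaces $X$, the four unlike-signed distances equal the same constant multiple of $|z|$. Let $\mathcal C$ consist of one such pair $e$, with $c_e=4$. Then \eqref{setting} holds with $\omega_e=|Y|^2$, and we have $N=X\cap Y^\perp$ and $H=I$. The function $\rho_0$ does not involve one of the nonzero parameters of $Y$, so $\nabla\rho_0(Y)$ is not parallel to $Y$. Proposition \ref{exist} (ii) applies.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Identify the plane spanned by $\be_1,\be_2$ with $\mathbb C$. Consider the nineteen points
\[
0\ (+),\qquad re^{ik\pi/3}\ (-),\qquad Re^{ik\pi/3}\ (-),\qquad\widetilde Re^{i(2k+1)\pi/6}\ (+),\qquad0\leq k\leq5.
\]
Let $\Gamma$ be generated by the symmetries of the regular hexagon and the reflections $x_l\mapsto-x_l$, $l\geq3$. Then $X$ is parametrized by $(r,R,\widetilde R)$, and $|z|^2=6(r^2+R^2+\widetilde R^2)$. The two distances that will matter are
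\[
\rho_1=R-r,\qquad\rho_2=\big(R^2+\widetilde R^2-\sqrt3R\widetilde R\big)^{1/2}.
\]
Both equal $1$ at the configuration $Y$ given by
\[
R=2\sin(\varphi+\tfrac\pi6),\qquad\widetilde R=2\sin\varphi,\qquad r=R-1,\qquad\tfrac\pi3<\varphi<\tfrac{5\pi}{12}.
\]
There we have
\[
0.93<r<1,\qquad R,\widetilde R>\sqrt3,\qquad\partial_R\rho_2=\cos\varphi,\qquad\partial_{\widetilde R}\rho_2=\sin(\varphi-\tfrac\pi3).
\]

We first check that all pair distances at $Y$ exceed $1$, apart from the copies of $\rho_1$ and $\rho_2$ and the sides and spokes of the inner hexagon. This is clear for the remaining distances to the center and within the inner hexagon. Two points on rays at angle at least $\frac\pi3$, one of them of norm greater than $\sqrt3$, are more than $\frac32$ apart. Finally, the real numbers within distance $1$ of $\widetilde Re^{i\pi/6}$ form the interval $[2\sin(\varphi-\frac\pi6),R]$, whose left endpoint exceeds $1$ and hence $r$.

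The six spokes of the inner hexagon contribute $6G(r)$ to $V$, and its six sides contribute $-6G(r)$. These terms cancel identically on $X$, so
\[
V=-6G(\rho_1)+12G(\rho_2)+\widetilde V,
\]
with $\widetilde V$ as in Proposition \ref{exist}. The gradients $n_1,n_2$ are independent, and the equation $Y=\omega_1n_1+\omega_2n_2$ reads
\[
6r=-\omega_1,\qquad6R=\omega_1+\omega_2\cos\varphi,\qquad6\widetilde R=\omega_2\sin(\varphi-\tfrac\pi3).
\]
The first and third equations give $\omega_1<0<\omega_2$, as \eqref{setting} requires. The second then becomes
\[
(2R-1)\sin(\varphi-\tfrac\pi3)-\widetilde R\cos\varphi=0.
\]
The left side is negative at $\varphi=\frac\pi3$. At $\varphi=\frac{5\pi}{12}$ we have $R=\widetilde R$, and it equals $(R-1)\sin\frac\pi{12}>0$. So it has a zero in between.

Fix such a zero, and let $\kappa$ be the corresponding value of $r$; numerically, $\kappa\approx0.958$. Since $D(Y)=\kappa>\frac45$, Proposition \ref{exist} (i) gives a $(7,12)$-sign solution with
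\[
D(z(t))=\kappa\log t+O\big((\log t)^{1/3}\big).
\]
This proves Theorem \ref{counter}.\qed

\end{document}
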